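\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Tight Computational Hardness of\\ Online Stochastic Matching with Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online stochastic matching, requests with known random types arrive one by one and are assigned at once to free offline vertices. Teng and Yang recently showed that the value of the best online policy has no approximation scheme under i.i.d.\ arrivals, unless $\mathsf P=\NP$. Their gap is a small unspecified constant.

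We determine the exact approximability for matching with lotteries, where the policy selects a distribution from the request's menu and the offline vertex is drawn from it. This model contains ordinary matching and matching with stochastic rewards, and its offline counterpart is still bipartite matching. Under i.i.d.\ arrivals, the threshold is $1-e^{1-e}\approx0.8206$ for unweighted and vertex-weighted instances. For edge-weighted instances it is a constant $\beta\approx0.70$, defined by a linear program for a single vertex. For edge weights and a fixed arrival order it is $1/2$. In each case, polynomial-time policies come arbitrarily close to the threshold, and approximating the online optimum beyond it is $\NP$-hard.
\end{abstract}

\section{Introduction}

Online bipartite matching~\cite{KVV90} asks how to assign arriving requests to a fixed set of offline vertices when no assignment can be revised. In \emph{online stochastic matching}~\cite{FMMM09}, the types of the requests are independent draws from known distributions. These are identical in the \emph{i.i.d.}\ model, and they may change from step to step in the \emph{fixed-order} model.

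There are two standard benchmarks. The offline optimum measures what is lost by not seeing the future. For unweighted i.i.d.\ matching, the best ratio against it is now known to be $1-e^{1-e}$ asymptotically~\cite{CGPV25,DFM26}. The \emph{online optimum}, the value of the best policy with unbounded running time, measures what is lost by having to compute quickly. Approximating it within some constant is $\mathsf{PSPACE}$-hard in a fixed order~\cite{PPSW21}. Teng and Yang~\cite{TY26} proved that it is $\mathsf{APX}$-hard under i.i.d.\ arrivals. They present this as the first hardness result under such arrivals for any allocation problem with a tractable offline counterpart.

Their theorem shows that computation has a price, but not how large the price is. The gap comes from rare requests and is tiny, so efficient policies might always be within a fraction of a percent of the online optimum. At the other extreme, the online optimum might be as hard to approach as the offline optimum. We know of no i.i.d.\ allocation problem with a tractable offline counterpart for which a threshold below $1$ has been determined.

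We determine it for \emph{matching with lotteries}. Each request has a menu of probability distributions over the offline vertices. The policy selects one, a vertex is drawn, and the request can be matched to that vertex if it is free. Ordinary matching is the case of point masses. In matching with stochastic rewards~\cite{MP12}, a lottery gives one vertex or nothing. In online assortment optimization~\cite{GNR14,RST20}, a lottery describes the customer's choice from a displayed set of products. When all types and draws are known in advance, the problem is maximum-weight bipartite matching. We discuss further literature in Appendix~\ref{app:related}.

\subsection{Our results}

We call $\theta$ the \emph{threshold} of a class of instances if two statements hold for every fixed $\varepsilon>0$. A polynomial-time randomized policy earns a $\theta-\varepsilon$ fraction of the online optimum, and approximating the online optimum within a factor $\theta+\varepsilon$ is $\NP$-hard. Our hardness results also exclude better polynomial-time policies, unless $\NP\subseteq\BPP$.

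\begin{theorem}[Informal version of Theorems~\ref{thm:hard} and~\ref{thm:alg}, part (a)]
For i.i.d.\ matching with lotteries, the threshold is $1-e^{1-e}$, both for unweighted and for vertex-weighted instances.
\end{theorem}

This is the constant of~\cite{CGPV25,DFM26}, with a different meaning. There it is the cost of not seeing the future. Here the benchmark does not see the future either, and the whole loss is computational. Edge weights lead to a second constant.

\begin{theorem}[Informal version of Theorems~\ref{thm:hard} and~\ref{thm:alg}, part (b)]
For edge-weighted i.i.d.\ matching with lotteries, the threshold is the constant $\beta\in[0.695,0.703]$ of Definition~\ref{def:schedule}.
\end{theorem}

The guarantee that we know from earlier work in this generality is $1-1/e$, by rounding a fluid linear program. Our third result shows that the classical guarantee for a fixed order cannot be improved at all.

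\begin{theorem}[Informal version of Theorem~\ref{thm:fixed}]
For edge-weighted matching with lotteries in a fixed order, the threshold is $1/2$.
\end{theorem}

The hard instances use uniform lotteries whose support size is a constant depending on $\varepsilon$. They do not improve the constant of~\cite{TY26} for point masses, and the exact threshold for that special case remains open.

\subsection{Technical overview}

\paragraph{Hardness.}
We hide a partition of the offline vertices into many classes. Each type comes with a family of vertex sets, called \emph{bags}. In a yes-instance, every type has a bag inside every class. In a no-instance, a set of density $q$ has density at most about $q$ in the best bag of an average type. This gap follows from Label Cover.

Each request also has a \emph{layer} $f$, roughly uniform in $(0,1]$. The policy selects a bag and an $f$ fraction of its vertices, and one of those is drawn uniformly. There is about one request per offline vertex. In a no-instance with a fraction $q$ of free vertices, a request in layer $f$ succeeds with probability at most about $\min\{1,q/f\}$. Therefore
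\[
 -q'\le\int_0^1\min\{1,q/f\}\dd f=q\bigl(1+\ln(1/q)\bigr),
\]
and at least an $e^{1-e}$ fraction of the vertices stays free. This is the equation behind the instance of~\cite{CGPV25}.

In a yes-instance, a policy can start the classes one after another, so that at any moment some class is at each stage of depletion. It sends layer $f$ to the class in which an $f$ fraction is still free, and selects those free vertices. Almost every request succeeds. For edge weights we give each layer its own weight, chosen by duality.

\paragraph{Policies.}
The same layers occur in every instance. Following~\cite{DFM26}, we let each vertex have an exponential demand and be matched when its cumulative service reaches that demand. Service given to a vertex that has already received an amount $a$ belongs to layer $f=e^{-a}$. An online policy cannot anticipate the demand, so the reward it collects in this layer depends on the demand only through whether it exceeds $a$.

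We deduce that a random vertex set of density $q$ can collect a $\min\{1,q/f\}$ fraction of the optimal policy's reward in layer $f$, for all $f$ at once. This is exactly the constraint in the no-instances, so the two bounds meet. The optimal policy appears only in the analysis, as a feasible solution of the linear program that our policy solves. For vertex weights we combine this last idea with the potential function of~\cite{DFM26}.

\section{Model}\label{sec:model}

An instance $I$ has a set $U$ of $n$ offline vertices, a finite set of types, and $T$ online vertices, with $T$ written in unary. A type $y$ has weights $w(y,u)\ge0$ and an explicitly listed \emph{menu} $\mathcal M_y$. Its members are \emph{lotteries}, that is, vectors $p\in\mathbb R_{\ge0}^U$ with $\sum_up(u)\le1$. All input numbers are rational. The instance is \emph{vertex-weighted} if $w(y,u)=w_u$ for all $y$, and \emph{unweighted} if all weights are $1$.

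The types of the online vertices are independent. In the fixed-order model, the $j$-th arrival has a known distribution $\mathcal D_j$. In the i.i.d.\ model, every $\mathcal D_j$ equals $\mathcal D$. On seeing a type $y$, the policy selects $p\in\mathcal M_y$. Vertex $u$ is then drawn with probability $p(u)$, and nothing is drawn with the remaining probability. If $u$ is free, the policy may match it and earn $w(y,u)$, or decline. Declining is equivalent to deleting vertices from the lottery beforehand.

\begin{definition}[Online optimum]
$\OPT(I)$ is the largest expected reward of a policy for $I$ that does not see future types or draws.
\end{definition}

\subsection{Poisson arrivals}

In the \emph{Poisson version} $I'$ of an i.i.d.\ instance with total rate $\mu$, type $y$ arrives at rate $\lambda_y=\mu\mathcal D(y)$ during $[0,1]$, and policies see the time.

\begin{lemma}[Transfer]\label{lem:transfer}
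For every $\delta\in(0,1/4)$ there is a $T_0$ such that the following holds if $T\ge T_0$ and $(1-2\delta)T\le\mu\le(1-\delta)T$. We have $\OPT(I')\ge(1-4\delta)\OPT(I)$, and every policy for $I'$ can be simulated on $I$ with a loss of at most $\delta\,\OPT(I)$.
\end{lemma}

We allow policies to draw Poisson and exponential variables. Using finite precision instead costs an exponentially small fraction of $\OPT(I)$.

\paragraph{Flows.}
A \emph{flow} is a vector $s=(s_{y,u})$ for which there are numbers $\nu_{y,p}\ge0$ with
\[
 \sum_{p\in\mathcal M_y}\nu_{y,p}\le\lambda_y,\qquad
 0\le s_{y,u}\le\sum_{p\in\mathcal M_y}\nu_{y,p}\,p(u).
\]
The set $\cP$ of flows is convex and downward closed. The \emph{load} on $u$ is $s(u)=\sum_ys_{y,u}$, and the reward rate is $w(s)=\sum_{y,u}w(y,u)s_{y,u}$.

A policy \emph{follows} a flow $s$ supported on the free vertices as follows. It selects $p$ with probability $\nu_{y,p}/\lambda_y$ and accepts a drawn vertex $u$ with probability $s_{y,u}/\sum_p\nu_{y,p}p(u)$. Then $u$ is matched to type $y$ at rate $s_{y,u}$. By dynamic programming, some optimal policy for $I'$ follows a flow that depends only on the time and the free set.

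\paragraph{Demands.}
We use a representation from~\cite{MP12,DFM26}. Suppose the flow $s_t$ at time $t$ depends only on which vertices were matched and when. Let $x_u(t)=\int_0^ts_\tau(u)\dd\tau$ be the \emph{service} of $u$. Draw independent \emph{demands} $\xi_u\sim\mathrm{Exp}(1)$, and declare $u$ matched when $x_u$ reaches $\xi_u$. By memorylessness, this gives the correct law of the matched set over time, and the expected reward is $\E\int_0^1w(s_t)\dd t$. Given the history at time $t$, the residuals $\xi_u-x_u(t)$ of the free vertices are independent $\mathrm{Exp}(1)$ variables.

\paragraph{Capped policies.}
Fix bounded deterministic functions $\rho_u(t)\ge0$. A \emph{capped policy} keeps a set $S_t$ of free \emph{active} vertices, starting from $S_0=U$. It follows a flow supported on $S_t$ with $s(u)\le\rho_u(t)$. A vertex leaves $S_t$ when it is matched, and the policy also retires it unmatched at rate $\rho_u(t)-s(u)$. Thus vertices leave one at a time, and $u$ leaves at rate exactly $\rho_u(t)$ in every state. Consequently,
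\begin{equation}\label{eq:product}
 \text{the events }\{u\in S_t\}\text{ are independent, with probabilities }
 \exp\Bigl(-\int_0^t\rho_u\Bigr).
\end{equation}

\subsection{The two constants}

\begin{definition}[Schedule]\label{def:schedule}
A \emph{schedule} is a Borel function $\sigma\colon[0,1]\times(0,1]\to[0,1]$ such that, for all $t$ and $f$,
\[
 f\,\sigma(t,f)\le q_\sigma(t):=1-\int_0^t\!\int_0^1\sigma(\tau,g)\dd g\dd\tau .
\]
We set $\alpha=1-e^{1-e}$ and $\displaystyle\beta=\sup_\sigma\,\inf_{f}\int_0^1\sigma(t,f)\dd t$.
\end{definition}

Here $\sigma(t,f)$ is the fraction of layer $f$ served at time $t$, and $q_\sigma(t)$ is the fraction of free vertices. The constraints are linear in $\sigma$. Lowering a schedule pointwise gives another schedule.

\begin{lemma}\label{lem:constants}
Every schedule satisfies $1-q_\sigma(1)\le\alpha$. Moreover, $0.695\le\beta\le0.703$.
\end{lemma}

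\section{Tight $\NP$-Hardness of i.i.d.\ Matching with Lotteries}\label{sec:hard}

This section establishes the hardness half of both i.i.d.\ thresholds.

\begin{theorem}\label{thm:hard}
Fix $\varepsilon>0$. Given an i.i.d.\ instance $I$ and a number $\Lambda>0$, it is $\NP$-hard to distinguish $\OPT(I)\ge\Lambda$ from $\OPT(I)\le(\theta+\varepsilon)\Lambda$, where
\begin{enumerate}
\item[(a)] $\theta=\alpha$ for unweighted instances, and
\item[(b)] $\theta=\beta$ for edge-weighted instances.
\end{enumerate}
This holds even when every menu has constant size, every lottery is uniform on a set of constant size, and $w(y,u)$ depends only on $y$.
\end{theorem}

We start from Label Cover. An instance is a simple biregular bipartite graph $(V,Z,E)$ with a map $\pi_{vz}\colon\Sigma_V\to\Sigma$ for each edge. A labeling $\ell$ gives labels in $\Sigma_V$ to $V$ and labels in $\Sigma$ to $Z$. It satisfies the edge $(v,z)$ if $\pi_{vz}(\ell(v))=\ell(z)$.

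\begin{proposition}[\cite{ALMSS98,Raz98,Fei98}]\label{prop:lc}
For every $\eta>0$ there are finite alphabets $\Sigma_V,\Sigma$ and an integer $d$ such that, for instances in which the vertices of $V$ have degree $d$, it is $\NP$-hard to decide whether some labeling satisfies all edges or every labeling satisfies at most an $\eta$ fraction of them.
\end{proposition}

\subsection{From Label Cover to online matching}

The first step builds the bags from the partition systems of~\cite{LY94,Fei98}.

\begin{lemma}[Hidden partition]\label{lem:bags}
For all integers $K\ge2$ and $D\ge1$ and every $\delta>0$, there is a multiple $M$ of $K^D$ with the following property. Given a set $U$ of size $n$, a set $V$, and for each $v\in V$ a family $\mathcal B_v$ of constantly many $M$-element subsets of $U$, it is $\NP$-hard to distinguish two cases.
\begin{description}
\item[Yes.] There are a partition of $U$ into classes $U_1,\dots,U_K$ of equal size and bags $B_{v,j}\in\mathcal B_v$ with $B_{v,j}\subseteq U_j$. Every $u\in U_j$ lies in $B_{v,j}$ for exactly $|V|MK/n$ choices of $v$.
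\item[No.] For every $S\subseteq U$ and uniformly random $v\in V$,
\[
 \E_v\max_{B\in\mathcal B_v}\frac{|B\cap S|}{M}\le\frac{|S|}n+\delta .
\]
\end{description}
\end{lemma}

Fix $\delta<1/4$ such that $1/\delta$ is an integer. Let $f_i=(1-\delta)^{i-1}$, and let $L$ be the least integer with $f_{L+1}\le\delta$. Apply Lemma~\ref{lem:bags} with $K=L/\delta$ and $D=L+1$. Then $k_i=f_iM$ is an integer and $k_i\ge\delta^{-2}$ for every $i\le L$. Given weights $w_1,\dots,w_L\ge0$, we define a Poisson instance $I'$.
\begin{itemize}
\item \emph{Offline vertices}: the set $U$.
\item \emph{Types}: the pairs $(v,i)$ with $v\in V$ and $i\le L$. Type $(v,i)$ has rate $\delta f_in/|V|$ and weight $w_i$ on every vertex. We say that it is in layer $i$.
\item \emph{Menus}: type $(v,i)$ may select the uniform lottery on any $k_i$-element subset of any bag in $\mathcal B_v$.
\end{itemize}
Since $\delta f_i=f_i-f_{i+1}$, the total rate is $(1-f_{L+1})n$.

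\subsection{Estimating the online optimum}

With the partition in hand, a policy serves nearly all requests of every layer.

\begin{lemma}[Staggered classes]\label{lem:yes}
In the yes case, $\OPT(I')\ge(1-3\delta)\,n\sum_{i\le L}\delta f_iw_i$.
\end{lemma}

Without it, every policy is described by a schedule. Call a schedule \emph{layered} if it is constant in $f$ on each interval $(f_{i+1},f_i]$ and vanishes for $f\le f_{L+1}$. For such a schedule, write $c_i(\sigma)=\int_0^1\sigma(t,f_i)\dd t$.

\begin{lemma}[No concentration]\label{lem:no}
In the no case, there is a layered schedule $\sigma$ with
\[
 \OPT(I')=\frac n{1-\delta}\sum_{i\le L}\delta f_iw_i\,c_i(\sigma).
\]
\end{lemma}

\paragraph{The reduction.}
For unit weights, the last sum equals $1-q_\sigma(1)\le\alpha$, which gives part (a) of Theorem~\ref{thm:hard}. For part (b), we use weights that are bad for all schedules at once.

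\begin{lemma}[Dual weights]\label{lem:dual}
There are rational weights $w_i\ge0$, depending only on $\delta$, such that $\sum_i\delta f_iw_i=1$ and every layered schedule satisfies $\sum_i\delta f_iw_i\,c_i(\sigma)\le\beta/(1-2\delta)+\delta$.
\end{lemma}

\paragraph{Randomized algorithms.}
On our instances every run earns $O(\Lambda)$. A constant number of simulated runs therefore estimates the value of a policy within $\varepsilon\Lambda/10$, with probability at least $2/3$. Apply Theorem~\ref{thm:hard} with $\varepsilon/2$. A randomized polynomial-time policy that always earns $(\theta+\varepsilon)\OPT(I)$ would separate its two cases, so it would imply $\NP\subseteq\BPP$.

\section{Optimal Polynomial-Time Policies}\label{sec:alg}

We now show that both ratios of Theorem~\ref{thm:hard} are achievable.

\begin{theorem}\label{thm:alg}
For every fixed $\varepsilon>0$, there is a randomized polynomial-time policy for i.i.d.\ matching with lotteries whose expected reward is at least
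\begin{enumerate}
\item[(a)] $(\alpha-\varepsilon)\OPT(I)$ on vertex-weighted instances, and
\item[(b)] $(\beta-\varepsilon)\OPT(I)$ on edge-weighted instances.
\end{enumerate}
\end{theorem}

We work in the Poisson version $I'$. Both policies repeatedly solve the linear program
\begin{equation}\label{eq:lp}
 \max\ w(s)\quad\text{subject to}\quad s\in\cP,\quad s(u)\le\kappa_u\ \text{ for all }u\in U,
\end{equation}
and they differ in the choice of the capacities $\kappa_u$.

\paragraph{Edge weights.}
Fix a step function $\rho\ge0$ and let $Q(t)=\exp(-\int_0^t\rho)$. The policy $\pi_\rho$ is the capped policy with $\rho_u=\rho$ for all $u$ that follows an optimal solution of~\eqref{eq:lp}, where $\kappa_u=\rho(t)$ on $S_t$ and $\kappa_u=0$ elsewhere.

\begin{lemma}[Layer decomposition]\label{lem:edge}
Let $\sigma\colon[0,1]\times(0,1]\to[0,1]$ be Borel, with $f\sigma(t,f)\le Q(t)$ and $\int_0^1\sigma(t,f)\dd f\le\rho(t)Q(t)$ for all $t$ and $f$. Then $\pi_\rho$ earns at least
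\[
 \Bigl(\inf_f\int_0^1\sigma(t,f)\dd t\Bigr)\OPT(I').
\]
\end{lemma}

We take $\rho$ close to $-q_\sigma'/q_\sigma$ for a nearly optimal schedule. This one function works for every instance.

\paragraph{Vertex weights.}
Here we retire no vertex. Divide $[0,1]$ into steps of length $\delta$. At the start of a step, solve~\eqref{eq:lp} with $\kappa_u=1+x_u$ for free vertices and $\kappa_u=0$ for matched vertices, where $x_u$ is the service so far. Follow this solution during the step, deleting vertices from it as they are matched. The capacity $1+x_u$ is the conditional mean of the demand $\xi_u$.

\begin{lemma}\label{lem:vertex}
On vertex-weighted instances, this policy earns at least $\alpha\,\OPT(I')/(1+\delta)$.
\end{lemma}

\section{Fixed Arrival Order}\label{sec:fixed}

Lemma~\ref{lem:bags} also settles the edge-weighted problem in a fixed order.

\begin{theorem}\label{thm:fixed}
For edge-weighted matching with lotteries in a fixed order, a randomized polynomial-time policy earns at least $\OPT(I)/2$. For every fixed $\varepsilon>0$, it is $\NP$-hard to distinguish $\OPT(I)\ge\Lambda$ from $\OPT(I)\le(1/2+\varepsilon)\Lambda$.
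\end{theorem}

The policy is the standard one~\cite{AHL12}. In the hard instance, every offline vertex first receives a private offer, and then one valuable request arrives. A policy that knows the partition can serve that request after saving a single class. In a no-instance, saving vertices gains almost nothing. The argument for randomized algorithms in Section~\ref{sec:hard} applies here too.

\appendix

\section{Related work}\label{app:related}

\paragraph{Comparison with the offline optimum.}
For unweighted i.i.d.\ matching, the upper bound $1-e^{1-e}$ is from~\cite{CGPV25}, and the matching policy is from~\cite{DFM26}. The latter paper translates matching into scheduling with exponential demands. It analyzes a posterior policy, in the spirit of~\cite{KMPS26}, for any convex downward-closed set of service rates. Its potential function is the one in Lemma~\ref{lem:vertex}, where our only change is to replace the posterior policy by a linear program. For edge weights, \cite{Yan25} gives the ratio $0.662$ and \cite{HSY22} gives the upper bound $0.703$.

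\paragraph{Comparison with the online optimum.}
For point masses in a fixed order, a sequence of papers beginning with~\cite{PPSW21,BDL22} reached the ratio $0.678$~\cite{BDPSW25}. Theorem~\ref{thm:fixed} shows that no such improvement over $1/2$ extends to lotteries, unless $\NP\subseteq\BPP$. The closest earlier obstruction that we know is the integrality gap of $1/2$ for XOS buyers in~\cite{STW26}. Discarding vertices to control correlations, as capped policies do, is also used in~\cite{BDL22}.

\paragraph{Hardness under i.i.d.\ arrivals.}
The closest result is the reduction from maximum cut in~\cite{TY26}. The tight bound $1-1/e$ of~\cite{KPV13} concerns submodular welfare, where the offline problem is itself hard. Our staggered classes resemble spatial coupling~\cite{KRU11}, in which a traveling front lets a local process match a global optimum.

\paragraph{Stochastic rewards and assortments.}
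The ratio $1-1/e$ for i.i.d.\ stochastic rewards is proved in~\cite{BSSX20}, and the ratio $1/2$ for assortments with changing demand is proved in~\cite{RST20}. Our i.i.d.\ instances are assortment problems of a simple kind. A customer of type $(v,i)$ can be shown up to $k_i$ products from one bag, and buys each displayed product with probability $1/k_i$.

\section{Proofs for Section~\ref{sec:model}}

\subsection{Proof of Lemma~\ref{lem:transfer}}

For the first claim, a policy for $I'$ adds simulated arrivals to raise the total rate to $(1+\delta)T$. It runs an optimal policy for $I$ on the first $T$ arrivals of the merged stream and carries out the matches of the real ones. This is feasible, because a vertex that is free in the simulation is really free. Each merged arrival is real with probability $\mu/((1+\delta)T)\ge1-3\delta$, independently of the simulation. The number of merged arrivals is independent of these choices and of the types and draws. By Chebyshev's inequality, it is at least $T$ with probability at least $1-\delta$ when $T$ is large. The reward is therefore at least $(1-4\delta)\OPT(I)$.

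For the second claim, a policy for $I$ draws the $N\sim\mathrm{Pois}(\mu)$ arrival times of $I'$ itself and assigns its requests to them in order. It loses only the last $(N-T)_+$ arrivals. Given the arrival times, each of them has expected reward at most the optimum for a single request, which is at most $\OPT(I)$. Since $(1-\delta)e^\delta\le1-\delta^2/2$,
\[
 \E(N-T)_+\le\delta^{-1}\E e^{\delta(N-T)}
 \le\delta^{-1}e^{T((1-\delta)e^\delta-1)}\le\delta^{-1}e^{-\delta^2T/2}.
\]
This is at most $\delta$ for large $T$.\qed

\subsection{Proof of Lemma~\ref{lem:constants}}

Write $q=q_\sigma$ and $a=\ln(1/q)$. While $q>0$, we have almost everywhere
\begin{equation}\label{eq:ode}
 -q'\le\int_0^1\min\{1,q/f\}\dd f=q(1+a),\qquad\text{that is,}\qquad a'\le1+a.
\end{equation}
Hence $a(t)\le e^t-1$. So $q$ stays positive and $q(1)\ge e^{1-e}$.

For $b\in(0,1)$, put $A=1+\ln\frac1{1-b}$ and $\hat q(r)=\exp(1-Ae^{-r})$. The function $t\mapsto\hat q(1-t)$ satisfies~\eqref{eq:ode} with equality and ends at $1-b$. On $[0,\ln A]$, the function $\hat q$ is convex and at most $1$.

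\emph{Upper bound.} Suppose that $\beta>b=0.703$. After lowering a schedule, we may assume that $\int_0^1\sigma(t,f)\dd t=b$ for every $f$. Then $q(1)=1-b$, and~\eqref{eq:ode} gives $q(1-r)\le\hat q(r)$. The constraint at $f=1$ gives $\int_0^1q\ge b$. Therefore
\[
 0.297=1-b\ge\int_0^{\ln A}(1-\hat q(r))\dd r=\ln A-\int_0^{\ln A}e^{1-e^r}\dd r .
\]
Here $\ln A>0.7948$. The last integral equals $e(E_1(1)-E_1(A))<0.4972$, where $E_1$ is the exponential integral. This is a contradiction.

\emph{Lower bound.} Let $b=0.695$ and $q_0=\hat q(b)$, so that $0<\ln(1/q_0)<0.092$. For $t\ge1-b$, set $q(t)=\hat q(1-t)$ and $\sigma(t,f)=\min\{1,q(t)/f\}$. The service to layer $f$ in this period falls short of $b$ by
\[
 h(f)=\int_0^b\bigl(1-\hat q(r)/f\bigr)_+\dd r\le b-\int_0^b\hat q
 \le b-\frac b2\bigl(\hat q(b/4)+\hat q(3b/4)\bigr)<0.288.
\]
We used convexity, $\hat q(b/4)>0.432$ and $\hat q(3b/4)>0.741$. The total service in this period is $q_0-(1-b)$, so $\int_0^1h(f)\dd f=1-q_0$.

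For $t<1-b$, set $q(t)=q_0^{t/(1-b)}$ and $\sigma(t,f)=q(t)h(f)/J$, where
\[
 J=\int_0^{1-b}q=(1-b)\frac{1-q_0}{\ln(1/q_0)}\ge0.305\,(1-0.046)>0.29 .
\]
In this period $\sigma\le q\le1$, and $\int_0^1\sigma(t,f)\dd f=q(t)(1-q_0)/J=-q'(t)$. Thus $q_\sigma=q$ on all of $[0,1]$. So $\sigma$ is a schedule, and it gives exactly $b$ to every layer.\qed

\section{Proofs for Section~\ref{sec:hard}}

\subsection{Proof of Lemma~\ref{lem:bags}}

Use Proposition~\ref{prop:lc} with $\eta=\delta^3/(2K)$. By adding unused labels, assume $|\Sigma|>D$. Let $U=Z\times[K]^\Sigma$. The family $\mathcal B_v$ consists of the sets
\[
 B(v,a,j)=\{(z,\chi):(v,z)\in E,\ \chi(\pi_{vz}(a))=j\},\qquad a\in\Sigma_V,\ j\in[K].
\]
Each has $M=dK^{|\Sigma|-1}$ elements.

\emph{Yes case.} Let $\ell$ satisfy all edges. Put $U_j=\{(z,\chi):\chi(\ell(z))=j\}$ and $B_{v,j}=B(v,\ell(v),j)\subseteq U_j$. An element $(z,\chi)\in U_j$ lies in $B_{v,j}$ exactly when $v$ is adjacent to $z$. There are $|V|d/|Z|=|V|MK/n$ such $v$.

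\emph{No case.} Fix $S$. For uniformly random $\chi$, let
\[
 q_z=\Prb[(z,\chi)\in S],\qquad q_{z,c,j}=\Prb[(z,\chi)\in S\mid\chi(c)=j].
\]
For fixed $z$, the functions $\chi\mapsto q_{z,c,\chi(c)}-q_z$ with $c\in\Sigma$ are projections of the indicator of $S$ onto mutually orthogonal spaces of mean-zero functions. By Bessel's inequality,
\[
 \sum_{c\in\Sigma}\frac1K\sum_{j=1}^K(q_{z,c,j}-q_z)^2\le q_z(1-q_z)\le\frac14 .
\]
Hence the list $\mathcal L_z=\{c:\max_jq_{z,c,j}>q_z+\delta/2\}$ has at most $K/\delta^2$ labels.

For each $v$, let $B(v,a_v,j_v)$ be a bag with the most elements of $S$. Let $\gamma$ be the fraction of edges $(v,z)$ with $\pi_{vz}(a_v)\in\mathcal L_z$. Label $v$ by $a_v$, and label $z$ by a random member of $\mathcal L_z$, or arbitrarily if the list is empty. In expectation this satisfies at least a $\gamma\delta^2/K$ fraction of the edges. So $\gamma\le\eta K/\delta^2=\delta/2$. Both endpoints of a random edge are uniform, and therefore
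\[
 \E_v\frac{|B(v,a_v,j_v)\cap S|}M=\E_{(v,z)\in E}\,q_{z,\pi_{vz}(a_v),j_v}
 \le\E_zq_z+\frac\delta2+\gamma\le\frac{|S|}n+\delta .
\]
\qed

\subsection{Proof of Lemma~\ref{lem:yes}}

Divide $[0,1]$ into $K+L$ equal slots. For $i\le L$ and $j\le K$, layer $i$ works on class $U_j$ during slot $i+j-1$. In any slot, each layer works on at most one class and each class is used by at most one layer.

We define a capped policy. For $u\in U_j$, let $\rho_u=\delta K$ in slots $j,\dots,j+L-1$, and $\rho_u=0$ otherwise. When layer $i$ works on $U_j$, a request of type $(v,i)$ selects $k_i$ elements of $B_{v,j}$, including as many active vertices as possible. It is matched if the drawn vertex is active. Requests of idle layers are declined. The caps are respected, since the load on $u\in U_j$ is at most
\[
 \frac{|V|MK}n\cdot\frac{\delta f_in}{|V|}\cdot\frac1{f_iM}=\delta K .
\]

Each slot is shorter than $1/K$. By~\eqref{eq:product}, at any time in slot $i+j-1$ the vertices of $U_j$ are independently active, with probability at least $e^{-\delta i}\ge(1-\delta)f_i$. So the number $X$ of active vertices in $B_{v,j}$ dominates a binomial variable with mean $(1-\delta)k_i$ and variance at most $k_i$. As $k_i\ge\delta^{-2}$,
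\[
 \E\min\{X,k_i\}\ge(1-\delta)k_i-\sqrt{k_i}\ge(1-2\delta)k_i .
\]
A request of a working layer is thus matched with probability at least $1-2\delta$. Layer $i$ has total rate $\delta f_in$ and works for a time $K/(K+L)\ge1-\delta$. Summing over the layers proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:no}}

Consider an optimal policy. Let $F_t$ be its free set and $q(t)=\E|F_t|/n$. Define $r_i(t)\in[0,1]$ so that $\delta f_in\,r_i(t)$ is the expected rate of matches in layer $i$. Then
\[
 q(t)=1-\int_0^t\sum_i\delta f_ir_i,\qquad
 \OPT(I')=n\sum_i\delta f_iw_i\int_0^1r_i .
\]
A lottery of type $(v,i)$ draws a free vertex with probability at most $\max_{B\in\mathcal B_v}|B\cap F_t|/(f_iM)$. We apply the no case to $F_t$ and take expectations, which gives $f_ir_i(t)\le q(t)+\delta$.

Set $\sigma(t,f)=(1-\delta)r_i(t)$ for $f\in(f_{i+1},f_i]$, and $\sigma(t,f)=0$ for $f\le f_{L+1}$. Then $q_\sigma=\delta+(1-\delta)q$, and
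\[
 f\sigma(t,f)\le(1-\delta)(q(t)+\delta)\le q_\sigma(t).
\]
So $\sigma$ is a layered schedule with the required value.\qed

\subsection{Proof of Lemma~\ref{lem:dual}}

Let $\sigma$ be layered. Define $\tilde\sigma=(1-2\delta)\sigma$ for $f>f_{L+1}$ and $\tilde\sigma=1$ for $f\le f_{L+1}$. As $f_{L+1}\le\delta$, we have $q_{\tilde\sigma}\ge(1-2\delta)q_\sigma+\delta$. Hence $\tilde\sigma$ is a schedule, and $\min_ic_i(\sigma)\le\beta':=\beta/(1-2\delta)$.

The vectors $c(\sigma)$ of layered schedules form a convex subset of $[0,1]^L$. We have just shown that it is disjoint from the open set $(\beta',\infty)^L$. A separating hyperplane gives a probability vector $\omega$ with $\omega\cdot c(\sigma)\le\beta'$ for every layered $\sigma$. Replace $\omega$ by a rational probability vector within $\ell_1$ distance $\delta$, and set $w_i=\omega_i/(\delta f_i)$.\qed

\subsection{Proof of Theorem~\ref{thm:hard}}

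For (a), take $w_i=1$. Lemmas~\ref{lem:yes}, \ref{lem:no} and~\ref{lem:constants} give $\OPT(I')\ge(1-3\delta)(1-\delta)n$ in the yes case and $\OPT(I')\le\alpha n/(1-\delta)$ in the no case. For (b), take the weights of Lemma~\ref{lem:dual}. The two bounds become $(1-3\delta)n$ and $(\beta/(1-2\delta)+\delta)n/(1-\delta)$.

Let $\mu=(1-f_{L+1})n$. Let $I$ have $T=\lceil\mu/(1-\delta)\rceil$ requests, whose type probabilities are proportional to the rates in $I'$. Label Cover instances of bounded size can be solved directly, so we may assume that $n$ is large enough for Lemma~\ref{lem:transfer}. That lemma gives
\[
 \frac{\OPT(I')}{1+\delta}\le\OPT(I)\le\frac{\OPT(I')}{1-4\delta}.
\]
Put $\Lambda=(1-5\delta)n$. Then $\OPT(I)\ge\Lambda$ in the yes case and $\OPT(I)\le(\theta+O(\delta))\Lambda$ in the no case. We choose $\delta$ small in terms of $\varepsilon$. The numbers $K$, $L$, $M$ and $w_i$ and the menu sizes depend only on $\delta$, so the reduction takes polynomial time.\qed

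\section{Proofs for Section~\ref{sec:alg}}

In this appendix, $s^*_\tau$ denotes the flow of an optimal policy for $I'$ that is run with the demands $\xi$, and $x_u^*$ denotes its service. The vector $Y=\int_0^1s^*_\tau\dd\tau$ is a function of $\xi$. It satisfies
\begin{equation}\label{eq:witness}
 Y\in\cP,\qquad Y(u)=x^*_u(1)\le\xi_u,\qquad\E\,w(Y)=\OPT(I').
\end{equation}

\subsection{Proof of Lemma~\ref{lem:edge}}

For each $u$, consider also the run of the optimal policy in which $\xi_u$ is replaced by $\infty$. In that run, let $g_u(\tau)$ be the reward rate on $u$, and let $\phi_u(\tau)$ be $e^{-x}$, where $x$ is the service of $u$ at time $\tau$. Neither quantity depends on $\xi_u$. The true run agrees with this one while $e^{-\xi_u}<\phi_u(\tau)$, and it gives no flow to $u$ afterwards. Since $e^{-\xi_u}$ is uniform in $(0,1)$,
\begin{equation}\label{eq:layers}
 \OPT(I')=\sum_u\E\int_0^1g_u(\tau)\phi_u(\tau)\dd\tau .
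\end{equation}

Fix a time $t$ of our policy and write $Q=Q(t)$. By~\eqref{eq:product}, the set $S=\{u:e^{-\xi_u}<Q\}$ has the same law as $S_t$. Let $\psi(f)=\sigma(t,f)/\min\{1,Q/f\}$, which lies in $[0,1]$. Define
\[
 \tilde Y_{y,u}=\mathbf 1[u\in S]\int_0^1\psi\bigl(e^{-x^*_u(\tau)}\bigr)\,(s^*_\tau)_{y,u}\dd\tau,
 \qquad\bar s=\E[\tilde Y\mid S].
\]
As $\tilde Y\le Y$, the vector $\bar s$ is a flow, and it is supported on $S$.

\emph{Load.} A change of variables and~\eqref{eq:witness} give $\tilde Y(u)\le\int_0^{\xi_u}\psi(e^{-a})\dd a$. For $u\in S$ we have $\Prb[\xi_u>a\mid S]=\min\{1,e^{-a}/Q\}$. Substituting $f=e^{-a}$,
\[
 \bar s(u)\le\int_0^1\psi(f)\min\Bigl\{\frac1f,\frac1Q\Bigr\}\dd f
 =\frac1Q\int_0^1\sigma(t,f)\dd f\le\rho(t).
\]
So $\bar s$ is feasible for~\eqref{eq:lp} when the active set is $S$.

\emph{Reward.} At time $\tau$, vertex $u$ contributes $g_u(\tau)\psi(\phi_u(\tau))$ to $w(\tilde Y)$ if $e^{-\xi_u}<\min\{Q,\phi_u(\tau)\}$, and nothing otherwise. We average over $\xi_u$ and use $\psi(f)\min\{Q,f\}=f\sigma(t,f)$ to get
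\[
 \E\,w(\bar s)=\E\,w(\tilde Y)=\sum_u\E\int_0^1g_u(\tau)\phi_u(\tau)\,\sigma\bigl(t,\phi_u(\tau)\bigr)\dd\tau .
\]
The expected reward rate of $\pi_\rho$ at time $t$ is at least this quantity. Integrating over $t$ and comparing with~\eqref{eq:layers} completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:vertex}}

Run our policy with the same demands $\xi$. Let $s_t$, $x_u$ and $F_t$ be its flow, service and free set, and let $\ALG$ be its expected reward. Put $C=\sum_uw_u$ and
\[
 H(t)=\sum_{u\in F_t}w_u\bigl(1+x_u(t)-s_t(u)\bigr).
\]
Every term of $H(t)$ is nonnegative, since $x_u$ only grows during a step.

Let $t_k$ be the start of a step, and let $\mathcal H$ be the history at that time. Let $\bar s$ be the restriction of $\E[Y\mid\mathcal H]$ to the free vertices. For free $u$ we have $\bar s(u)\le\E[\xi_u\mid\mathcal H]=1+x_u(t_k)$. So $\bar s$ is feasible for~\eqref{eq:lp}, and
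\[
 H(t_k)\le\sum_{u\in F_{t_k}}w_u\,\E[\xi_u-Y(u)\mid\mathcal H]
 \le\sum_{u\in U}w_u\,\E[\xi_u-Y(u)\mid\mathcal H].
\]
Thus $\E H(t_k)\le C-\OPT(I')$ by~\eqref{eq:witness}. For $t$ in the same step, $H(t)\le H(t_k)+\sum_uw_u(x_u(t)-x_u(t_k))$. Writing $\ALG_k$ for the expected reward of the step, we obtain
\begin{equation}\label{eq:shortfall}
 \E H(t)\le C-\OPT(I')+\ALG_k .
\end{equation}

We now use the potential of~\cite{DFM26}. Put $r=1-t$ and $G(x,r)=\exp(-(1+x)(e^r-1))$, and let
\[
 \Phi(t)=C-\sum_{u\in F_t}w_u\,G(x_u(t),r).
\]
Then $\Phi(0)=\alpha C$, and $\Phi(1)$ is the reward of the run. We have $\partial_rG=-(1+x)e^rG$ and $\partial_xG=-(e^r-1)G$, and a free vertex $u$ is matched at rate $s_t(u)$. So the drift of $\Phi$ is
\[
 -\sum_{u\in F_t}w_u\,e^rG(x_u,r)\bigl(1+x_u-s_t(u)\bigr)\ \ge\ -e^{r+1-e^r}H(t).
\]
The factor $e^{r+1-e^r}$ is at most $1$, and its integral over $[0,1]$ is $\alpha$. Dynkin's formula and~\eqref{eq:shortfall} give
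\[
 \ALG\ge\alpha C-\alpha\bigl(C-\OPT(I')\bigr)-\delta\sum_k\ALG_k=\alpha\,\OPT(I')-\delta\,\ALG .
\]
\qed

\subsection{Proof of Theorem~\ref{thm:alg}}

Choose a small $\delta$ with $1/\delta$ an integer. If $T<T_0$, at most $T_0$ vertices are ever matched, and backward induction finds an optimal policy in time polynomial in the input. Otherwise, we simulate a policy for the Poisson version with $\mu=(1-\delta)T$. By Lemma~\ref{lem:transfer}, this lowers its ratio by $O(\delta)$.

Part (a) now follows from Lemma~\ref{lem:vertex}. The policy solves $1/\delta$ linear programs of polynomial size.

For (b), take a schedule $\sigma_0$ that gives exactly $\beta-\delta$ to every layer. Its function $q=q_{\sigma_0}$ is at least $1-\beta>0$. So $\rho_0(t)=\int_0^1\sigma_0(t,f)\dd f/q(t)$ is bounded, and $q(t)=\exp(-\int_0^t\rho_0)$.

Choose a rational step function $\rho\ge0$ with $\|\rho-\rho_0\|_1\le\delta$ and with $\rho\ge\rho_0$ outside a set $X$ of measure at most $\delta$. To obtain one, approximate $\rho_0$ within $\delta^2/2$ in $L^1$, add $\delta/2$, and apply Markov's inequality. Then $Q\ge e^{-\delta}q$.

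The function $\sigma(t,f)=e^{-\delta}\sigma_0(t,f)\mathbf 1[t\notin X]$ meets the conditions of Lemma~\ref{lem:edge}, and it gives at least $e^{-\delta}(\beta-2\delta)$ to every layer. So $\pi_\rho$ has ratio $\beta-O(\delta)$. The function $\rho$ depends only on $\delta$. The policy solves a new linear program only when $\rho$ or the active set changes, which happens at most $n+O(1)$ times.\qed

\section{Proof of Theorem~\ref{thm:fixed}}

\emph{Hardness.} Take an instance of Lemma~\ref{lem:bags} with $D=1$. First, for each $u\in U$, a request of weight $1$ arrives whose only lottery is the point mass on $u$. Then one request of weight $n$ arrives. Its type is a uniformly random $v\in V$, and its menu consists of the uniform lotteries on the bags in $\mathcal B_v$.

In the yes case, a policy accepts the first requests outside $U_K$ and then selects the bag $B_{v,K}$. It earns $\Lambda=(2-1/K)n$. In the no case, a policy that leaves the set $S$ free for the last request earns at most
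\[
 (n-|S|)+n\bigl(|S|/n+\delta\bigr)=(1+\delta)n
\]
in expectation. We take $K$ large and $\delta$ small.

\emph{Policy.} Let $\cP_j$ be the set of flows with $\lambda_y=\mathcal D_j(y)$. Maximize $\sum_jw(s^j)$ subject to $s^j\in\cP_j$ for all $j$ and $\sum_js^j(u)\le1$ for all $u$. The match probabilities of an optimal policy are feasible, so the maximum is at least $\OPT(I)$.

At step $j$, select a lottery and tentatively accept the drawn vertex $u$ as prescribed by $s^j$, ignoring which vertices are free. If $u$ is tentatively accepted and free, match it with probability $1/(2-\sum_{i<j}s^i(u))$, which is at most $1$. By induction on $j$, vertex $u$ is free before step $j$ with probability $1-\frac12\sum_{i<j}s^i(u)$, and it is matched to type $y$ in that step with probability $s^j_{y,u}/2$. The policy therefore earns half of the value of the linear program.\qed

\end{document}
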